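# Time-optimal exchange gates between quantum dot spin-qubits without double occupancy errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shortest time in which two tunnel-coupled spin-qubits can perform a swap, a square root of a swap, or any other power of a swap, with no double occupancy left at the end. The tunneling amplitude may be any function of time with values between $0$ and $\Delta$. The solution is exact for every ratio of $\Delta$ to the Hubbard energy $U_H$, and all optimal pulses are found. They consist either of at most two square pulses or of a regular pulse train. For a gate phase $\phi$ the minimum time equals $(\pi\hbar/2\Delta)\sqrt{\phi(2\pi-\phi)}$ up to a uniformly bounded multiple of $\hbar/U_H$. An adiabatic gate, by comparison, needs a time of order $\hbar U_H/\Delta^2$. We also treat finite ramp times and finite gate errors.

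## 1 Introduction

The exchange interaction is the simplest way to entangle the spins of two identical fermions. It underlies the proposal of Loss and DiVincenzo for quantum computing with electrons in quantum dots [1,2], and it also drives collisional gates between cold atoms. In both systems it arises from tunneling, which lets the two particles visit the same site. Any double occupancy that outlasts the gate is an error. It is therefore a basic question how fast a gate can be if this error is to be absent.

Schliemann, Loss and MacDonald [3], and Schliemann and Loss [4], reduced the problem to a driven two-level system. From simulations and Landau-Zener estimates they concluded that the error is small for a smooth pulse, typically $10^{-6}$ once the ramp time exceeds $4\hbar/U_H$. Requist *et al.* [5] gave a semiclassical theory of this suppression. Kaplan and Piermarocchi [6] observed that square and hyperbolic secant pulses give an error-free square root of a swap at special parameter values, and they asked about more general pulse shapes. The square pulse with $U_H/t_H=4/\sqrt3$ is now well known in work on cold atoms [7,8]. Singh *et al.* [9] found the time-optimal swap analytically for $U_H=0$ and optimized interacting gates numerically. To our knowledge, the minimum gate time at a given $U_H\neq0$ has not been determined.

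There is also closely related work in control theory. The structure of time-optimal rotations with a single control, or about two fixed axes, was studied by Boscain and Chitour [10], Billig [11], and Aiello *et al.* [12]. Evangelakos, Paspalakis and Stefanatos [13] used a nonnegative control to bring a qubit to the equator of the Bloch sphere. They obtained on-off sequences whose pauses last half a precession period, and the same pattern appears below. Our problem differs in that a phase relative to the triplet is prescribed, so that the target rotation depends on the unknown duration. We solve it globally, reducing all candidates to at most two explicit pulses for each gate.

Section 2 describes the model and states the result. In section 3 we integrate the dynamics for two families of pulses, and in section 4 we prove that no other pulse is faster. Section 5 works out the consequences for swap operations, and section 6 contains a summary.

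## 2 Gate operations in a double quantum dot

### 2.1 Description of the model

We use the model of Refs. [3,4], with two electrons, one orbital per dot, inversion symmetry, and no direct exchange. The triplet is then stationary, and we take its energy as zero. Tunneling connects the singly occupied singlet $|S_1\rangle$ only to the symmetric doubly occupied singlet $|S_2\rangle$. In this basis

$$
{\cal H}(t)=\begin{pmatrix}0&-2t_H(t)\\-2t_H(t)&U_H\end{pmatrix},\tag{1}
$$

with constant $U_H>0$. This is also the two-site Fermi-Hubbard model. A control is any measurable function with $0\le t_H(t)\le\Delta$ on an interval $[0,T]$. We call it an *exact gate with phase* $\phi\in(0,2\pi)$ if it maps

$$
|S_1\rangle\mapsto e^{i\phi}|S_1\rangle .\tag{2}
$$

The swap has $\phi=\pi$. Its square roots have $\phi=\pi/2$ and $3\pi/2$, and they turn $|\!\uparrow\downarrow\rangle$ into a maximally entangled state. We denote the shortest duration of an exact gate by $T^*(\phi)$.

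Unless units are displayed, time is measured in $\hbar/U_H$. We put

$$
u=\frac{4t_H}{U_H},\qquad \kappa=\frac{4\Delta}{U_H}=\tan\beta,\qquad c=\cos\beta,\qquad s=\sin\beta,
$$

with $0<\beta<\pi/2$. A *pulse of angle* $\theta$ is an interval of length $c\theta$ with $u=\kappa$. A *pause* is an interval with $u=0$.

### 2.2 The minimum gate time

**Family I** has two parameters, an integer $k\ge0$ and an angle $0<\theta\le\pi$. It consists of a pulse of angle $2\pi k+\theta$, a pause of length

$$
g(\theta)=\pi-2\arctan\left(c\tan\tfrac\theta2\right),\tag{3}
$$

and a pulse of angle $\theta$. For $\theta=\pi$ the pause is absent. With $f(\theta)=\pi-g(\theta)-c\theta$ and $\phi_1=f(\pi)=\pi(1-c)$, we define

$$
\Phi_{\rm I}=k\phi_1+f(\theta),\qquad T_{\rm I}=(k+1)\pi+c(k\pi+\theta)-\Phi_{\rm I}.\tag{4}
$$

**Family II** has one parameter $0<a<\pi$. It determines an integer $N\ge2$ and angles $\alpha,\delta,\gamma\in(0,\pi/2]$ and $b\in(0,a]$ through

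$$
\cos\alpha=c\sin a,\qquad N=\lceil\pi/\alpha\rceil-1,\qquad\delta=\pi-N\alpha,\qquad\sin\gamma=\frac{\sin\delta}{\sin\alpha},\tag{5}
$$

$$
\tan\frac b2=\frac{c\,(1-\cos a)\sin\gamma}{\cos\gamma+\cos\delta}.\tag{6}
$$

The control is a train of $N+1$ pulses separated by pauses of length $\pi$. The first and last pulses have angle $a+b$, and all others have angle $2a$. We define

$$
T_{\rm II}=N\pi+2c(Na+b),\qquad\Phi_{\rm II}=(N+1)\pi+\gamma-\tfrac12T_{\rm II}.\tag{7}
$$

**Theorem.** *Let $\Delta>0$ and $U_H>0$ be arbitrary. The members of the two families are exact gates, with the phases (modulo $2\pi$) and durations (4) and (7). Every $\phi\in(0,2\pi)$ equals $\Phi_{\rm I}$ for exactly one pair $(k,\theta)$. It equals $\Phi_{\rm II}$ for exactly one $a$ if $\phi>2\phi_1$, and for none otherwise. The minimum gate time is*

$$
T^*(\phi)=\begin{cases}T_{\rm I}(\phi),&\phi\le2\phi_1,\\[2pt] \min\{T_{\rm I}(\phi),T_{\rm II}(\phi)\},&\phi>2\phi_1.\end{cases}\tag{8}
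$$

*The members attaining (8) are the only optimal controls, except that in family I the $k$ pulses of angle $2\pi$ may be placed anywhere within the pause.*

Evaluating (8) thus requires only the inversion of two monotonic elementary functions.

## 3 Dynamics of the pulse sequences

### 3.1 General remarks

We identify the Cartesian unit vectors with the matrices $\mathbf x=i\sigma_x$, $\mathbf y=-i\sigma_y$, $\mathbf z=i\sigma_z$. Vectors then multiply as quaternions, $\mathbf v\mathbf w=-\mathbf v\cdot\mathbf w+\mathbf v\times\mathbf w$. For a unit vector $\mathbf v$, conjugation by $R_{\mathbf v}(\theta)=e^{\theta\mathbf v/2}$ is the rotation by $\theta$ about $\mathbf v$.

The propagator of (1) is $e^{-it/2}W(t)$, where

$$
\dot W=\tfrac12(\mathbf z+u\,\mathbf x)W,\qquad W(0)=1.
$$

The gate condition (2) becomes

$$
W(T)=e^{(\phi+T/2)\mathbf z}.\tag{9}
$$

A pause of length $g$ contributes $R_{\mathbf z}(g)$. A pulse of angle $\theta$ contributes $R_{\mathbf n}(\theta)$, with $\mathbf n=(s,0,c)$. A pulse of angle $2\pi$, which we call a *full precession*, contributes $-1$. It commutes with everything, takes the time $2\pi c$, and adds $\phi_1$ to the phase.

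Let $\mathbf e=(c,0,-s)$, so that $\mathbf z=c\,\mathbf n-s\,\mathbf e$ and $\mathbf n\times\mathbf e=\mathbf y$. Since $\mathbf e$ anticommutes with $\mathbf n$, we have for real $A,B,C$

$$
R_{\mathbf n}(\theta)\,(A+B\mathbf n+C\mathbf e)\,R_{\mathbf n}(\theta)=(A+B\mathbf n)e^{\theta\mathbf n}+C\mathbf e.\tag{10}
$$

This matrix is diagonal precisely when

$$
s(A\sin\theta+B\cos\theta)+cC=0,\tag{11}
$$

and it then equals $A\cos\theta-B\sin\theta-(C/s)\,\mathbf z$.

### 3.2 Sequences of two pulses

Consider $R_{\mathbf n}(\theta)R_{\mathbf z}(g)R_{\mathbf n}(\theta)$ with $0<\theta<2\pi$ and $0\le g<2\pi$. Here $A=\cos\frac g2$, $B=c\sin\frac g2$ and $C=-s\sin\frac g2$. Condition (11) reads

$$
\cos\tfrac g2\cos\tfrac\theta2=c\sin\tfrac g2\sin\tfrac\theta2 .\tag{12}
$$

When it holds, the product equals $e^{(\pi-g/2)\mathbf z}$, and by (9) the gate phase is $\pi-g-c\theta$.

For $\theta\le\pi$ the solution of (12) is (3), so the phase is $f(\theta)$. Adding $k$ full precessions gives (4). Moreover,

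$$
f'(\theta)=\frac{c}{\cos^2\frac\theta2+c^2\sin^2\frac\theta2}-c>0,\qquad f(0)=0.
$$

Hence $\Phi_{\rm I}$ takes every positive value exactly once.

Values of $\Phi_{\rm I}$ that differ by $2\pi$ describe the same gate, and the smallest is the fastest. Indeed, by (4) the sum $T_{\rm I}+\Phi_{\rm I}$ increases with $\Phi_{\rm I}$. It grows by $2\pi(1+c)>2\pi$ when $\Phi_{\rm I}$ grows by $2\phi_1<2\pi$. Therefore

$$
T_{\rm I}(\Phi+2\pi)>T_{\rm I}(\Phi).\tag{13}
$$

### 3.3 Pulse trains

For later use we consider more general trains than those of family II. They have any number $N\ge1$ of pauses of length $\pi$ and inner pulses of angle $2a$. The first pulse has angle $a+b$ and the last has angle $a+b'$, where $b,b'\in(-a,a]$. We keep the definitions $\cos\alpha=c\sin a$ and $\delta=\pi-N\alpha$. Note that $\beta\le\alpha<\pi/2$.

Define $\mu\in(0,\pi)$ and a circle of unit vectors $\mathbf m_\vartheta$ by

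$$
\sin\mu=\frac s{\sin\alpha},\qquad\cos\mu=-\frac{c\cos a}{\sin\alpha},\qquad
\mathbf m_\vartheta=\cos\mu\,\mathbf n+\sin\mu\,(\cos\vartheta\,\mathbf e+\sin\vartheta\,\mathbf y).\tag{14}
$$

Then

$$
\mathbf m_\vartheta\cdot\mathbf x=c\sin\mu\,(\cos\vartheta-\cos a),\qquad\mathbf m_{\pm a}=\left(0,\ \pm\kappa\cot\alpha,\ \frac{\cos\mu}{c}\right).\tag{15}
$$

A pulse advances $\vartheta$ by its angle, and a pause carries $\mathbf m_a$ to $\mathbf m_{-a}$. Consequently the vector $\mathbf m(t)=W(t)\,\mathbf m_{-b}\,W(t)^{-1}$ has $m_x>0$ inside the pulses and $m_x=0$ at all switching times. The quantity $h=m_z+um_x=\cos\mu/c$ is constant.

By (10), one period of the train gives

$$
M=R_{\mathbf n}(a)\,\mathbf z\,R_{\mathbf n}(a)=-c\sin a+c\cos a\,\mathbf n-s\,\mathbf e=-e^{\alpha\mathbf m_0}.\tag{16}
$$

The whole train therefore gives

$$
W(T)=R_{\mathbf n}(b')M^NR_{\mathbf n}(b)=(-1)^{N+1}R_{\mathbf n}(b')\,e^{-\delta\mathbf m_0}R_{\mathbf n}(b).\tag{17}
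$$

Now let $b'=b$. We apply (11) with $A=\cos\delta$, $B=-\sin\delta\cos\mu$ and $C=-\sin\delta\sin\mu$. The condition for a diagonal $W(T)$ is $\sin\alpha\cos\delta\sin b=c\sin\delta\,(1-\cos a\cos b)$, or

$$
\frac{\tan\delta}{\tan\alpha}=\frac{\sin a\sin b}{1-\cos a\cos b}=\frac{2r}{1+r^2},\qquad r=\frac{\tan(b/2)}{\tan(a/2)}\in(-1,1].\tag{18}
$$

For $0<\delta\le\alpha$, which is the choice of $N$ in (5), there is exactly one solution, and it has $0<b\le a$. For this solution $W(T)=(-1)^{N+1}e^{\gamma\mathbf z}$, with $\sin\gamma=\sin\delta/\sin\alpha$ and

$$
\cos\gamma=\cos\delta\,\frac{\cos b-\cos a}{1-\cos a\cos b}=\cos\delta\,\frac{1-r^2}{1+r^2}\ge0.\tag{19}
$$

Equations (18) and (19) give $r=\cos\alpha\sin\gamma/(\cos\gamma+\cos\delta)$, which is (6). Comparison with (9) yields (7).

It remains to find the range of $\Phi_{\rm II}$. We first show that it is continuous in $a$. The integer $N$ can change only where $\alpha=\pi/\nu$ with an integer $\nu\ge3$. At such a point, and as $\alpha$ approaches it from above, we have $N=\nu-1$, $\gamma\to\pi/2$ and $b\to a$. From below we have $N=\nu$ and $\gamma,b\to0$. Both sides give

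$$
\Phi_{\rm II}=\pi+\nu\left(\tfrac\pi2-ca\right).\tag{20}
$$

The duration $T_{\rm II}$, in contrast, jumps by $\pi$.

Between these points all quantities are smooth. If the pulses and pauses change their lengths by $d\tau_j$, then

$$
2\,\mathbf m(T)\cdot\left(dW\,W^{-1}\right)=\sum_j(m_z+um_x)_j\,d\tau_j=h\,dT .
$$

Along family II we have $dW\,W^{-1}=\mathbf z\,d\gamma$. Hence (7) gives $h\,d\Phi_{\rm II}=(h-m_z(T))\,d\gamma=\kappa\,m_x(T)\,d\gamma$. Since $d\alpha/da=\cos\mu=ch$, we obtain for $a\ne\pi/2$

$$
\frac{d\Phi_{\rm II}}{da}=s\,m_x(T)\,\frac{d\gamma}{d\alpha}<0 .
$$

The sign follows from $m_x(T)>0$ for $b<a$, and from the fact that $\sin\gamma=\sin(\pi-N\alpha)/\sin\alpha$ decreases with $\alpha$.

Finally, as $a\to0$ or $a\to\pi$, we have $N=2$ and $\delta,\gamma,b\to0$. Thus $\Phi_{\rm II}$ decreases strictly and continuously from $2\pi$ to $2\phi_1$. This proves the statements of the theorem that precede (8).

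## 4 Optimality of the pulse sequences

### 4.1 The maximum principle

The state $\psi$ moves on the unit sphere of $\mathbb C^2$, and the equation of motion is affine in the bounded control $u$. Every gate can be reached by family I. An optimal control therefore exists by Filippov's theorem [14]. It cannot begin or end with a pause, because $|S_1\rangle$ is stationary for $u=0$.

We use Pontryagin's maximum principle [14] in the following form. Suppose a trajectory of a smooth system $\dot\psi=F(\psi,u)$ on a manifold joins two given points in minimum time. Then there is a nonzero covector $\lambda(t)$, transported by the flow, such that for almost all $t$ the value $u(t)$ maximizes $\lambda(t)\big(F(\psi(t),u)\big)$.

In our case the flow is unitary, and $\mathbf x\psi,\mathbf y\psi,\mathbf z\psi$ form an orthonormal basis of the tangent space. We may thus write $\lambda=\mathbf m\psi$, with a unit vector $\mathbf m(t)=W(t)\mathbf m(0)W(t)^{-1}$. It obeys

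$$
\dot m_x=-m_y,\qquad\dot m_y=m_x-um_z,\qquad\dot m_z=um_y.\tag{21}
$$

The part of $\lambda(F)$ that depends on $u$ is $um_x/2$. Hence $u=\kappa$ where $m_x>0$, and $u=0$ where $m_x<0$. It follows from (21) that

$$
h=m_z+\kappa\max(m_x,0)\tag{22}
$$

is conserved. We distinguish two cases, according to whether $\mathbf m(t)$ meets the $z$-axis.

### 4.2 The singular case

Suppose $\mathbf m=\pm\mathbf z$ at some time, so that $h=\pm1$. If $h=-1$, then (22) forces $\mathbf m\equiv-\mathbf z$. Equation (21) then gives $u=0$, which is impossible.

Let $h=1$. Wherever $\mathbf m\ne\mathbf z$, Eq. (22) gives $m_x>0$ and hence $u=\kappa$. Almost everywhere on the set where $\mathbf m=\mathbf z$, Eq. (21) gives $u=0$. Every excursion from $\mathbf z$ back to $\mathbf z$ is therefore a full precession.

Setting the full precessions aside and joining the pauses, we are left with

$$
R_{\mathbf n}(\theta_2)R_{\mathbf z}(g)R_{\mathbf n}(\theta_1),\qquad0\le\theta_1,\theta_2<2\pi .
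$$

We have $g<2\pi$, because a pause of length $2\pi$ leaves every state unchanged and could be dropped.

This rotation must fix $\mathbf z$. Rotating $\mathbf z$ about $\mathbf n$ by $\theta$ gives the $z$-component $c^2+s^2\cos\theta$, so we need $\cos\theta_1=\cos\theta_2$. There are three possibilities.

- If $\theta_1=\theta_2=0$, the pause is useless. The control is then one square pulse of family I.
- If $\theta_1+\theta_2=2\pi$, then $R_{\mathbf z}(g)$ must fix a vector off the $z$-axis. Thus $g=0$, and the control is again one square pulse of family I.
- Otherwise $\theta_1=\theta_2=\theta\neq\pi$, and (12) holds. For $\theta<\pi$ this is family I.

To exclude $\theta>\pi$, write $\theta=2\pi-\theta'$. Then (12) gives $g=2\pi-g(\theta')$. The sequence has the phase $2\phi_1-f(\theta')$ modulo $2\pi$ and the duration $4\pi c+\pi-c\theta'+f(\theta')$. The same gate is produced by the member of family I with $k=1$ and $f(\theta'')=\phi_1-f(\theta')$. By (4), this member is faster by

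$$
c(2\pi-\theta'-\theta'')+\phi_1>0 .
$$

In the singular case the control therefore belongs to family I, up to the positions of the full precessions. By (13), it has $\Phi_{\rm I}=\phi$.

### 4.3 The regular case

Suppose now that $m_x$ and $m_y$ never vanish together. The zeros of $m_x$ are then simple and finite in number, so the control alternates between pulses and pauses. If there is no pause, it is a square pulse whose angle is a multiple of $2\pi$, and it belongs to family I. We therefore assume $N\ge1$ pauses.

In a pause, $\mathbf m$ rotates about $\mathbf z$ from one zero of $m_x$ to the next, which takes the time $\pi$. In every pulse it moves on the same circle $\mathbf m\cdot\mathbf n=ch$. This circle crosses the plane $m_x=0$ transversally, so it has the form (14) for some $a\in(0,\pi)$. The control is thus one of the trains of subsection 3.3, with $\mathbf m(0)=\mathbf m_{-b}$ and $\mathbf m(T)=\mathbf m_{b'}$. Since $W(T)$ is diagonal, $m_z(T)=m_z(0)$, and hence $b'=\pm b$.

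Consider first $b'=-b$, which includes $b=0$. By (17), $W(T)=\pm e^{-\delta\mathbf m(0)}$. As $\mathbf m(0)$ is off the $z$-axis, this is diagonal only if $W(T)=M^N=\pm1$. But then $N$ repetitions of a pulse of angle $2a$ followed by a pause $\pi$ give the same gate in the same time. That control ends with a pause, which contradicts optimality.

Hence $b'=b\ne0$, and (18) holds. The next subsection shows that an optimal train must satisfy

$$
N\alpha\le\pi.\tag{23}
$$

Given (23), we have $0\le\delta\le\pi-\alpha$. The left side of (18) lies in $(-1,1]$ and is nonzero, which leaves only $0<\delta\le\alpha$. The control then belongs to family II. This proves (8) and the list of optimal controls, once (23) is established.

In both the singular and the regular case we found, without using (23), that *an optimal control takes only the values $0$ and $\kappa$* almost everywhere. We use this fact now.

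### 4.4 Exclusion of long trains

Assume that an optimal train has $N\alpha>\pi$. Then $N\ge3$ and $\pi/N<\alpha<\pi/2$. We shall construct a control with the same duration and the same gate but a smaller amplitude. Varying switching times to second order is a classical idea, due to Agrachev and Gamkrelidze [15]. Here the required variation can be written down for all $N$ at once.

Let $t_j$ be the beginning of the $j$-th pause. Delaying this pause by $c\xi_j$, with its length and $T$ fixed, replaces its factor $\mathbf z$ by $R_{\mathbf n}(-\xi_j)\,\mathbf z\,R_{\mathbf n}(\xi_j)$. With $\mathbf n'=(-s,0,c)$, this equals

$$
\mathbf z\,R_{\mathbf n'}(-\xi_j)R_{\mathbf n}(\xi_j)=\mathbf z\,\exp\left(s\xi_j\mathbf x-\tfrac12sc\,\xi_j^2\,\mathbf y+O(\xi_j^3)\right).
$$

We also multiply the whole control by $1-q$. Let $\widetilde W$ be the resulting propagator, and define the vector

$$
\mathbf G(\xi,q)=\ln\left[W(T)^{-1}\widetilde W(T)\right].
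$$

Put $\mathbf X_j=W(t_j)^{-1}\mathbf x\,W(t_j)$, so that $\partial\mathbf G/\partial\xi_j=s\mathbf X_j$ at the origin. These vectors are perpendicular to $\mathbf m(0)$, because $m_x(t_j)=0$. By (16), $W(t_{j+1})=-W(t_j)e^{\alpha\mathbf m(0)}$. Hence $\mathbf X_{j+1}$ arises from $\mathbf X_j$ by a rotation through $-2\alpha$ about $\mathbf m(0)$.

The Baker-Campbell-Hausdorff formula, together with $m_y(t_j)=\kappa\cot\alpha$, now gives

$$
\mathbf m(0)\cdot\mathbf G=s^2Q(\xi)-Kq+O\left(|\xi|^3+|q||\xi|+q^2\right),\tag{24}
$$

where $K=\frac12\int_0^Tu\,m_x\,dt>0$ and

$$
Q(\xi)=-\tfrac12\cot\alpha\sum_j\xi_j^2+\sum_{j<l}\xi_j\xi_l\sin\big(2\alpha(l-j)\big).
$$

We need a variation with $\sum_j\xi_j\mathbf X_j=0$ and $Q>0$. Let $\omega=\pi/N$, and for $0\le j\le N+1$ set

$$
p_j=\cos\big((2j-1)\omega\big),\qquad w_j=\cos\omega-p_j .
$$

Then $w_0=w_1=w_N=w_{N+1}=0$. For $1\le j\le N$ we choose

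$$
\xi_j^*=w_{j+1}+w_{j-1}-2w_j\cos2\alpha=4p_j\sin^2\omega+4w_j\sin^2\alpha .\tag{25}
$$

The vectors $\mathbf X_j$ obey $\mathbf X_{j+1}+\mathbf X_{j-1}=2\mathbf X_j\cos2\alpha$. Summation by parts therefore gives $\sum_j\xi_j^*\mathbf X_j=0$. Furthermore,

$$
\sum_{j<l}\xi^*_j\sin\big(2\alpha(l-j)\big)=w_l\sin2\alpha,
$$

because both sides vanish for $l=0,1$ and satisfy the same second-order recursion. For $N\ge3$ the sums over $1\le j\le N$ are $\sum p_j=0$ and $\sum p_j^2=N/2$. We obtain

$$
Q(\xi^*)=-\tfrac12\cot\alpha\sum_j\xi_j^*\left(\xi_j^*-4w_j\sin^2\alpha\right)
=4N\cot\alpha\,\sin^2\omega\left(\sin^2\alpha-\sin^2\omega\right)>0.\tag{26}
$$

Now put $\xi=\epsilon\xi^*+(\zeta_1,\zeta_2,0,\dots,0)$. At the origin, the derivative of $\mathbf G$ with respect to $\epsilon$ vanishes. Its derivative with respect to $(\zeta_1,\zeta_2,q)$ is invertible, since $\mathbf X_1$ and $\mathbf X_2$ span the plane perpendicular to $\mathbf m(0)$ and $K\ne0$. By the implicit function theorem, $\mathbf G=0$ has a solution with $\zeta_1,\zeta_2,q=O(\epsilon^2)$. Equation (24) gives

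$$
q=s^2Q(\xi^*)\,\epsilon^2/K+O(\epsilon^3),
$$

which is positive for small $\epsilon\ne0$.

The new control is admissible and performs the same gate in the same time, so it is optimal too. Yet its pulses have the height $(1-q)\kappa$, strictly between $0$ and $\kappa$. This contradiction proves (23) and completes the proof of the theorem. ∎

## 5 Speed of swap operations

### 5.1 Strong tunneling

For $\Delta\ge\sqrt3\,U_H/4$ we have $c\le1/2$ and $2\phi_1\ge\pi$. Only family I then competes for $\phi\le\pi$, and

$$
\begin{aligned}
T^*(\pi/2)&=\tfrac\pi2+c\theta, &&\text{where } f(\theta)=\tfrac\pi2,\\
T^*(\pi)&=\pi+c(\pi+\theta), &&\text{where } f(\theta)=\pi c .
\end{aligned}\tag{27}
$$

At $c=1/2$ the first line is the familiar square pulse with $U_H/t_H=4/\sqrt3$ and duration $\pi$. That pulse is therefore optimal when $\Delta=\sqrt3\,U_H/4$. For any larger $\Delta$, a sequence of two pulses is strictly faster.

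The gate time does not vanish as $\Delta\to\infty$. Family II always takes longer than $2\pi$, and a swap in family I requires $k\ge1$. Hence, for every finite $\Delta$,

$$
T^*(\pi)>\frac{\pi\hbar}{U_H},\qquad T^*(\pi/2)>\frac{\pi\hbar}{2U_H}.\tag{28}
$$

By (27), both bounds are approached as $\Delta\to\infty$.

### 5.2 Weak tunneling

The length of the train in family II can be read off directly from $\phi$. For an integer $3\le\nu\le\pi/\beta$, define $d_\nu\in[0,\pi/2)$ by $c\cos d_\nu=\cos(\pi/\nu)$. Then $N\ge\nu$ holds precisely when $|a-\pi/2|<d_\nu$. By (20) and the monotonicity of $\Phi_{\rm II}$,

$$
N\ge\nu\iff\left|\phi-\pi-\tfrac12\nu\phi_1\right|<\nu c\,d_\nu .\tag{29}
$$

For $\nu>\pi/\beta$ we always have $N<\nu$. For the swap, with $c>1/2$, Eqs. (29) and (7) give

$$
N=\left\lceil\frac{\pi}{\arccos\left(c\sin\frac{\pi}{2c}\right)}\right\rceil-1,\qquad2\pi N<T_{\rm II}\le(2N+1)\pi.\tag{30}
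$$

For a general phase we claim that there is an absolute constant $C$ such that, *for all* $\Delta$, $U_H$ and $\phi$,

$$
\left|\,T^*(\phi)-\frac{\pi\hbar}{2\Delta}\sqrt{\phi(2\pi-\phi)}\,\right|\le C\,\frac{\hbar}{U_H}.\tag{31}
$$

To prove this, let $\rho=\sqrt{\phi(2\pi-\phi)}/\beta$. All implied constants below are absolute. Since $1/\beta-1/\kappa$ is bounded, it suffices to show that $T^*=2\pi\rho+O(1)$. If $\beta>\pi/4$ or $\phi\le2\phi_1$, then $\rho$, $k$ and $T_{\rm I}$ are all bounded, and nothing remains to be shown.

In the remaining case, consider $L(x)=-2\ln\cos\sqrt x$. This function is smooth on $[0,\pi^2/9]$, with $L(0)=0$ and $L'\ge1$. The definition of $d_\nu$ reads $L(d_\nu^2)=L(\pi^2/\nu^2)-L(\beta^2)$, so that

$$
d_\nu^2=\pi^2/\nu^2-\beta^2+O(\beta^2/\nu^2).
$$

Also $\phi_1\le\pi\beta^2/2$. After squaring, the inequality in (29) therefore takes the form $\nu^2<\rho^2+O(\nu)$.

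It holds for $\nu=N$, unless $N=2$. It fails for $\nu=N+1$, unless $N+1>\pi/\beta\ge\rho$. In every case $N=\rho+O(1)$, and (7) gives $T_{\rm II}=2\pi\rho+O(1)$.

For family I we have $k+1\ge\phi/\phi_1\ge\rho^2/\pi^2$, and so

$$
T_{\rm I}\ge2\pi ck\ge2c\rho^2/\pi-2\pi\ge2\pi\rho-O(1).
$$

This proves (31).

For weak tunneling the optimal train is nearly resonant with the transition from $|S_1\rangle$ to $|S_2\rangle$. It drives the singlet once around a closed loop through the doubly occupied state. The factor $\sqrt{\phi(2\pi-\phi)}$ is known from such loops of a spin in a rotating field [16].

### 5.3 Comparison with adiabatic pulses

The pulses of Refs. [3–6] rise once and fall once. No pulse of this kind comes close to (31) when the tunneling is weak.

Let $u(t)$ be such a pulse, absolutely continuous and vanishing at both ends, and put $\chi=\arctan u$. The instantaneous ground state has the energy $-J$, with $J=(\sqrt{1+u^2}-1)/2$. The amplitudes in the instantaneous eigenbasis obey

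$$
\dot A_0=iJA_0+\tfrac12\dot\chi A_1,\qquad\dot A_1=-i(1+J)A_1-\tfrac12\dot\chi A_0 .
$$

With $v(t)=\frac12\int_0^t|\dot\chi|\,dt'\le\beta$, the second equation gives $|A_1|\le\sin v$. The first then gives $\left|\frac{d}{dt}\arg A_0-J\right|\le\dot v\tan v$. The final phase thus differs from $\int J\,dt$ by at most $-\ln c$.

Since $0\le J\le(1-c)/2c$, a phase $\pi$ requires

$$
T\ge\frac{2c\,(\pi+\ln c)}{1-c}.\tag{32}
$$

The bound extends to square pulses by continuity, and it holds whether or not double occupancy remains. For $\Delta\ll U_H$ it approaches $\pi\hbar U_H/4\Delta^2$, whereas the optimal swap takes $\pi^2\hbar/2\Delta$ to leading order.

As an example, take $\Delta=U_H/8$, the amplitude used in Ref. [4]. Equation (30) gives $N=6$, while $T_{\rm I}>53$. The optimal swap thus consists of seven pulses and takes at most $13\pi<41$, compared with more than $51$ from (32). For $\Delta=U_H/40$ one finds $N=31$ and $T^*<198$, compared with more than $1250$.

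### 5.4 Finite ramp times and finite errors

Sharp edges are not essential. Fix $\Delta$ and $U_H$, and exclude the finitely many phases at which the optimal control has $\theta=\pi$ or $b=a$. Then, for all sufficiently small $\tau$, there is a smooth admissible control with ramp time $\tau$ that is an exact gate of duration $T^*+O(\tau)$.

To see this, vary two switching times and the final time. Moving a switching time $t$ varies $W(T)^{-1}\widetilde W(T)$ in the direction $W(t)^{-1}\mathbf x\,W(t)$. Two such directions span the plane perpendicular to $\mathbf m(0)$. In family II we take $\mathbf X_1$ and $\mathbf X_2$. In family I we take the two ends of the pause, during which $\mathbf m=\mathbf z$, and these directions enclose the angle $g\in(0,\pi)$. Moving the final time changes $\psi(T)$ along $\frac\kappa2\mathbf x\,\psi(T)$. The pairing of this vector with $\lambda$ is $\kappa m_x(T)/2$, which is positive because $\theta<\pi$ or $b<a$.

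The three times therefore serve as local coordinates for the final state. Now convolve the control with a smooth, normalized, nonnegative kernel supported in $[0,\tau]$. This preserves the bounds on $u$ and changes the final state by $O(\tau)$, uniformly in the three coordinates. By Brouwer's fixed point theorem, a correction of order $\tau$ in the three times restores (2) exactly.

Nor can the limit (31) be evaded by accepting a small error. If a control achieves $\|\psi(T)-e^{i\phi}|S_1\rangle\|\le\varepsilon$, then

$$
T\ge\frac{\pi\hbar}{2\Delta}\sqrt{\phi(2\pi-\phi)}-C'\left(\frac{\hbar}{U_H}+\frac{\hbar\sqrt\varepsilon}{\Delta}\right),\tag{33}
$$

with an absolute constant $C'$.

For the proof we may assume $\kappa\le1$ and $\varepsilon\le1/2$, since otherwise (33) is trivial for large $C'$. The final Bloch vector $W\mathbf zW^{-1}$ has a polar angle $\Theta=O(\varepsilon)$, with $\Theta\le\pi/3$. While the polar angle exceeds $2\beta$, we pause until the vector lies in the $xz$-plane with $x>0$, and then apply a pulse of angle $\pi$. This lowers the polar angle by $2\beta$. Once the polar angle is at most $2\beta$, a pause brings the vector onto the circle about $\mathbf n$ through $\mathbf z$, and a pulse of angle at most $\pi$ returns it to $\mathbf z$.

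The polar angle never increases in this procedure, which takes a time $O(1+\varepsilon/\kappa)$. The phase of $\langle S_1|\psi\rangle$ changes at a rate of at most $\frac\kappa2\tan\frac\Theta2$, and hence by $O(\varepsilon)$ in total. We have obtained an exact gate with phase $\phi+O(\varepsilon)$. The periodic extension of $\sqrt{\phi(2\pi-\phi)}$ is Hölder continuous with exponent $1/2$, so (31) implies (33).

## 6 Summary

We have found the minimum duration of an exchange gate that leaves no double occupancy, for every gate phase and every bound on the tunneling amplitude. This replaces the adiabaticity estimates of Refs. [3,4] by an exact limit and identifies the pulses that attain it. For strong tunneling, an exact swap still needs more than $\pi\hbar/U_H$. For weak tunneling, the minimum time scales as $\hbar/\Delta$, which is quadratically shorter, in units of $\hbar/U_H$, than what any single pulse allows.

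These results refer to the Hamiltonian (1). They do not cover schemes that use a bias between the sites or higher orbitals as further resources [7,9,17]. Within the model, the lower bounds hold for all admissible pulses. Reaching them requires switching on the scale $\hbar/U_H$ without exciting higher orbitals, so the level spacing must be large compared with $U_H$. This means picosecond control for quantum dots [6], and far slower control for atoms in optical lattices. The optimal pulses also involve substantial double occupancy during the gate, and we have not optimized their sensitivity to charge noise. The corresponding problem without inversion symmetry remains open.

## References

[1] D. Loss and D. P. DiVincenzo, Phys. Rev. A **57**, 120 (1998).

[2] G. Burkard, D. Loss, and D. P. DiVincenzo, Phys. Rev. B **59**, 2070 (1999).

[3] J. Schliemann, D. Loss, and A. H. MacDonald, Phys. Rev. B **63**, 085311 (2001).

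[4] J. Schliemann and D. Loss, *Dynamics of entanglement between quantum dot spin-qubits*, arXiv:cond-mat/0212141.

[5] R. Requist, J. Schliemann, A. G. Abanov, and D. Loss, *Double occupancy errors in quantum computing operations: corrections to adiabaticity*, arXiv:cond-mat/0409096.

[6] T. A. Kaplan and C. Piermarocchi, *Spin swap vs. double occupancy in quantum gates*, arXiv:cond-mat/0402674.

[7] J. Nemirovsky and Y. Sagi, *Fast universal two-qubit gate for neutral fermionic atoms in optical tweezers*, arXiv:2008.09819.

[8] P. Bojović *et al.*, *High-fidelity collisional quantum gates with fermionic atoms*, arXiv:2506.14711.

[9] J. Singh, J. A. P. Reuter, T. Calarco, F. Motzoi, and R. Zeier, *Optimizing two-qubit gates for ultracold atoms using Fermi-Hubbard models*, arXiv:2503.06768.

[10] U. Boscain and Y. Chitour, *Time optimal synthesis for left-invariant control systems on SO(3)*, arXiv:math/0502483.

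[11] Y. Billig, Quantum Inf. Process. **12**, 955 (2013); *Optimal attitude control with two rotation axes*, arXiv:1409.3102.

[12] C. D. Aiello, M. Allegra, B. Hemmerling, X. Wang, and P. Cappellaro, *Algebraic synthesis of time-optimal unitaries in SU(2) with alternating controls*, arXiv:1410.4975.

[13] V. Evangelakos, E. Paspalakis, and D. Stefanatos, *Minimum time generation of a uniform superposition in a qubit with only transverse field control*, arXiv:2312.16744.

[14] A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), chapters 10 and 12.

[15] A. A. Agrachev and R. V. Gamkrelidze, *Symplectic geometry for optimal control*, in *Nonlinear Controllability and Optimal Control*, edited by H. J. Sussmann (Dekker, 1990).

[16] A. D. Boozer, *Time-optimal synthesis of SU(2) transformations for a spin-1/2 system*, arXiv:1109.5412.

[17] Y. Kiefer *et al.*, *Protected quantum gates using qubit doublons in dynamical optical lattices*, arXiv:2507.22112.
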